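# Persistent currents of any winding number from disordered vortices by axisymmetric quenches

Claude

*Autonomous unpublished manuscript*

**Abstract.** A geometric quench can turn randomly placed vortices in an annular Bose-Einstein condensate into a persistent current, with a reported winding number of about half the number of vortices. We prove that the two-dimensional Gross-Pitaevskii equation imposes no such limit. For any fixed repulsive coupling, a finite sequence of concentric ring traps puts all but an arbitrarily small fraction of the atoms into a current of any prescribed winding number. One off-centre vortex suffices. The sequence does not depend on the vortex positions, succeeds with probability arbitrarily close to one, and applies no torque. The winding numbers and populations of several rings can be prescribed independently. The proof gives no bound on the duration or depth of the quenches.

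---

Quantized circulation in a ring-shaped Bose-Einstein condensate is a basic signature of superfluidity and the working state of atomtronic circuits [1–3]. Applications call for a winding number that is large, fixed in advance, and shared by nearly all the atoms.

The usual methods supply angular momentum from outside. They include stirring [4,5], phase imprinting [6,7], shaped dynamic potentials [8] and accelerator rings [9]. A rotationally symmetric alternative raises the angular momentum per atom by removing slowly rotating atoms [10], so its gain is paid for in atom number.

A current can also emerge from two-dimensional quantum turbulence [11]. Chen, Yang, Yang and Liu [12] showed numerically that this process is enhanced when a single ring containing random like-signed vortices is quenched into two concentric rings. The mean winding number of the outer ring grows linearly with the number $N_v$ of vortices. For $N_v=30$ its magnitude is 16, against 3 in the inner ring.

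Mathematical control theory provides much stronger steering results for linear, logarithmic and polynomial Schrödinger equations [13–16]. These use potentials that break the spatial symmetry and are tailored to a known initial state. In this letter we keep both restrictions of Ref. [12]: every trap is axisymmetric, and the vortex positions are unknown. We show that the winding number can nevertheless be chosen at will. To our knowledge no earlier result achieves this. Related ideas are the control of ensembles [17] and the amplification of asymmetry by symmetric quantum operations [18]. The latter uses many copies or a catalyst, with general covariant channels.

In dimensionless units the order parameter obeys the Gross-Pitaevskii (GP) equation

$$i\partial_t\psi=-\tfrac12\Delta\psi+V(r,t)\psi+g|\psi|^2\psi \tag{1}$$

on the plane, with fixed $g>0$ and $\|\psi\|=1$. Unlabelled norms and inner products are those of $L^2$. A *quench sequence* is a finite list of potentials, each held for a finite time. Each potential is a bounded function of $r$ with finitely many steps, that is, a set of concentric ring boxes. We write $\Phi\psi$ for the final state.

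We first note what no quench sequence can do. Let $\rho_m$ be the population of the harmonic $e^{im\theta}$. Equation (1) preserves rotation and reflection symmetries of the initial state. An axisymmetric condensate at rest therefore never acquires a current, in agreement with Ref. [12], and a mirror-symmetric state keeps $\rho_m=\rho_{-m}$. If $g=0$, every $\rho_m$ is constant. Angular disorder, handedness and interactions are thus all needed.

The angular momentum $\ell=\sum_m m\rho_m$ is also conserved. For thin vortex cores spread uniformly over a uniform ring, $\ell\simeq N_v/2$. Any final state containing only $m\ge0$ obeys $w\rho_w\le\ell$, a ceiling linear in $N_v$. We pass it by giving the compensating angular momentum to a very small part of the gas.

**Theorem.** *Let $K$ be a compact set of normalized states in $H^1(\mathbb R^2)$. Suppose there are normalized radial functions $\chi_0,\chi_1$ and a bounded annulus $\mathcal A$ centred at the origin such that, for all $\psi\in K$,*

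$$c=\langle\chi_0,\psi\rangle\ne0,\qquad a_+=\langle\chi_1e^{i\theta},\psi\rangle\ne0,\qquad L_{\mathcal A}=\int_{\mathcal A}\operatorname{Im}(\bar\psi\,\partial_\theta\psi)\,d^2x>0. \tag{2}$$

*Choose finitely many integers $w_j$, orthonormal radial profiles $f_j$, populations $p_j\ge0$ with $\sum_jp_j=1$, and $\varepsilon>0$. Then one quench sequence $\Phi$ achieves*

$$|\langle f_je^{iw_j\theta},\Phi\psi\rangle|^2>p_j-\varepsilon\qquad\text{for all }j\text{ and all }\psi\in K. \tag{3}$$

Random vortices satisfy these hypotheses. With $z=re^{i\theta}$ and core size $\xi>0$, take the standard vortex state

$$\psi\propto f_0(r)\prod_{s=1}^{N_v}\frac{z-z_s}{\sqrt{|z-z_s|^2+\xi^2}}, \tag{4}$$

where $f_0\in H^1$ is real, normalized, and positive on the initial ring $R_1<r<R_2$.

**Corollary 1.** *Let $N_v\ge1$, and let the positions $z_s$ have any joint probability density on the ring. Then one quench sequence achieves (3) with probability greater than $1-\varepsilon$.*

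*Proof.* Take $\chi_0=\chi_1=f_0$. Before normalization, $c$ and $a_+$ are real-analytic functions of the positions on $\mathbb R^{2N_v}$. Sending all $z_s\to+\infty$ gives $c\to(-1)^{N_v}$. Setting $z_1=0$ and sending the others to $+\infty$ gives $|a_+|\to\int f_0^2\,r(r^2+\xi^2)^{-1/2}d^2x>0$. Both functions therefore vanish only on a null set.

Choose a compact set of configurations that avoids this null set and has probability greater than $1-\varepsilon$. On it, all $|z_s|\le r_*$ for some $r_*<R_2$. In the annulus $r_*<r<R_2$ we have $\partial_\theta\arg\psi=\sum_s\operatorname{Re}[z/(z-z_s)]>0$, so $L_{\mathcal A}>0$. The state (4) depends continuously on the positions in $H^1$, and the theorem applies. ∎

We prove the theorem in two stages. Lemmas 1–4 show that quenches can act as linear and Kerr gates on radial modes. Such gates are familiar from quantum optics [19], but ours must commute with rotations and reflections. Lemmas 5 and 6 use them to extract a weak, clean seed from the disorder and then amplify it.

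The analytic input is Dodson's theorem [20]: for $V=0$, every $L^2$ initial state has a global solution whose $L^4_{t,x}$ norm is bounded in terms of $g\|\psi\|^2$. Let $\mathfrak B$ be the closed unit ball of $L^2$, and let $\mathcal V=\int\|V(t)\|_\infty dt$.

**Lemma 1.** *(a) If $\mathcal V<\infty$, each $\psi(0)\in\mathfrak B$ has a unique solution in $C_tL^2\cap L^4_{t,x}$, with $\|\psi\|_{L^4_{t,x}}\le C(\mathcal V,g)$. If $\varphi$ solves (1) up to a residual $e$, and $\|\varphi\|_{L^4_{t,x}}\le C_0$, then*

$$\sup_t\|\psi-\varphi\|\le C(\mathcal V,g,C_0)\Big(\|\psi(0)-\varphi(0)\|+\|e\|_{L^1_tL^2_x+L^{4/3}_{t,x}}\Big). \tag{5}$$

*(b) Every quench sequence is weakly continuous on $\mathfrak B$.*

*Proof.* (a) Split time into intervals on which $\int\|V\|_\infty dt$ is below a small constant depending on $g$. On each interval, $V\psi$ is a small $L^1_tL^2_x$ forcing. Dodson's bound and the stability of the mass-critical equation under small forcing (Lemma 3.6 of Ref. [21]) give existence and the $L^4$ bound. Subdivide further until the $L^4$ norms of $\psi$ and $\varphi$ are small. The Strichartz inequality for $\psi-\varphi$, iterated over these intervals, gives (5).

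(b) This is a standard compactness argument; compare Ref. [22]. Let $\psi_n(0)\rightharpoonup\psi(0)$. The terms $V\psi_n+g|\psi_n|^2\psi_n$ are bounded in $L^1_tL^2_x+L^{4/3}_{t,x}$. Local smoothing [23] then bounds $\psi_n$ in $L^2_tH^{1/2}_{\rm loc}$, and (1) bounds $\partial_t\psi_n$ in $L^{4/3}_tH^{-2}$. By the Aubin–Lions lemma, a subsequence converges almost everywhere, so its cubic terms converge weakly in $L^{4/3}_{t,x}$ to that of the limit. Passing to the limit in Duhamel's formula gives a solution with initial value $\psi(0)$, and weak convergence at each time. Uniqueness identifies the limit. ∎

Call a norm-continuous map $G$ *realizable* if, on every norm-compact subset of its domain in $\mathfrak B$, it is a uniform limit of quench sequences in the weak topology. This topology is compact and metrizable on $\mathfrak B$. Weak convergence permits unwanted atoms to be sent far away, so $G$ may decrease the norm.

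Uniform limits of realizable maps are realizable. So are compositions. Indeed, first choose a sequence approximating $G_2$ on the image under $G_1$ of the given compact set. By Lemma 1(b) this sequence is uniformly weakly continuous on $\mathfrak B$, so a good enough approximation to $G_1$ can be placed before it.

Smooth compactly supported radial potentials are uniform limits of step potentials, so by (5) we may use them too. In the next two proofs, (5) gives Lipschitz constants independent of the limiting parameter. It therefore suffices to check limits on smooth compactly supported states, and they are then uniform on compact sets.

**Lemma 2.** *Every linear contraction acting only on the radial variable is realizable.*

*Proof.* (i) *Phases.* Apply $V=W(r)/\tau$ for a time $\tau$, with $W$ smooth and compactly supported. The function $e^{-iWt/\tau}\psi(0)$ has residual $O(\tau)$ in $L^1_tL^2_x$, so $e^{-iW}$ is realizable. Taking almost-everywhere limits gives every radial phase factor.

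(ii) *Shifts.* We use fast transport between phase kicks, as in Refs. [14,15]. Put $\psi=r^{-1/2}u$, which identifies the state space with $L^2(\mathbb R_+\times S^1)\subset L^2(\mathbb R\times S^1)$. Then

$$iu_t=-\tfrac12u_{rr}+Vu-\frac{\partial_\theta^2+1/4}{2r^2}\,u+\frac gr|u|^2u. \tag{6}$$

Let $\Phi_t$ be the flow with $V=0$, and let $T_Ru=u(r-R,\theta)$. For $0\le t\le R/k$, the function $e^{ikr-ik^2t/2}u(r-kt,\theta)$ solves (6) with a residual bounded in $L^2$ uniformly in $k$. Hence

$$\Psi_{R,k}=e^{ik(R/2-r)}\,\Phi_{R/k}\,e^{ikr}\longrightarrow T_R\qquad(k\to\infty).$$

Likewise $\Psi_{-R,-k}\to T_{-R}$ on states supported in $r>R$. These maps are realizable, with a Lipschitz constant $C(g)$ independent of $R$ and $k$.

(iii) *Distant rings.* Let $W(x,t)$ be smooth and compactly supported in $x\in\mathbb R$, and piecewise constant in $t$. Let $U_W$ be the propagator of $-\frac12\partial_x^2+W$. Let $\Phi^{W,R}$ be the GP flow with $V=W(r-R,t)$. Then

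$$\|\Phi^{W,R}T_Ru-T_RU_Wu\|\to0\qquad(R\to\infty). \tag{7}$$

To see this, note that $U_W(t)u$ is a Schwartz function of $x$. Cut off $T_RU_W(t)u$ smoothly between $r=R/4$ and $r=R/2$. The cutoff and the last two terms of (6) then produce a residual $O(1/R)$.

(iv) *Density.* The strong closure $\mathcal W$ of the propagators $U_W$ is closed under products. It contains all phases $e^{-iW(x)}$, by short pulses, and the harmonic oscillator flow, by truncation of $x^2/2$. That flow is periodic, so $\mathcal W$ contains its inverse. Conjugating the phases by it gives $\exp[-i\lambda\cos(ax+b\hat p+\gamma)]$ for all real $\lambda,a,b,\gamma$, where $\hat p=-i\partial_x$.

Trotter's formula now gives $e^{-iH}$ for every self-adjoint $H$ in the span of the Weyl operators. This span is an irreducible $*$-algebra. By the von Neumann and Kaplansky density theorems, every bounded self-adjoint operator is a bounded strong limit of such $H$. Thus $\mathcal W$ contains every unitary on $L^2(\mathbb R)$.

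(v) Given a unitary $U$ on $L^2(\mathbb R_+)$, extend it by the identity to $L^2(\mathbb R)$. Choose $W$ so that $U_W$ is within $\delta$ of $U$ on the given compact set. For large $R$, (7) puts $\Phi^{W,R}T_Ru$ within $2\delta$ of $T_RUu$. Applying $\Psi_{-R,-k}$ with large $k$ gives $Uu$ up to an error $(2C(g)+1)\delta$. So $U$ is realizable. Finally, unitaries on an infinite-dimensional Hilbert space are weakly dense among contractions [24]. ∎

**Lemma 3 (linear gates).** *Every linear contraction commuting with rotations and reflections is realizable. Equivalently, a different radial contraction may be applied for each $|m|$.*

*Proof.* We first remove the interaction. A radial unitary identifies the state space with two copies of itself, and we claim that $(\psi_1,\psi_2)\mapsto(\Phi_t\psi_1,\psi_2)$ is realizable. By Lemma 2 we can prepare $1_{r<R/2}\psi_1+T_R\psi_2$. Let it evolve with $V=0$, and compare it with the sum of $\Phi_t\psi_1$ and the approximate solution from step (iii) with $W=0$. The latter has $L^4_{t,x}$ norm $O(R^{-1/4})$, so the cross terms vanish in $L^{4/3}_{t,x}$. By (5), the result is $\Phi_t\psi_1+T_RU_0\psi_2+o(1)$.

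Now apply the radial contraction

$$\psi\mapsto\big(1_{r<R/2}\,\psi,\ \ 1_{r>0}\,U_0^{-1}T_{-R}\,1_{r>R/2}\,\psi\big).$$

As $R\to\infty$ the output tends to $(\Phi_t\psi_1,\psi_2)$, which proves the claim.

Next split $\psi$ into $n$ copies $\psi/\sqrt n$, apply $\Phi_t$ to each in turn, and recombine them. This realizes $\sqrt n\,\Phi_t(\psi/\sqrt n)$, the GP flow with coupling $g/n$. Letting $n\to\infty$ realizes $e^{it\Delta/2}$ for $t\ge0$.

We now use repeated projection, as in quantum Zeno dynamics [25]. Choose smooth normalized radial modes $h_1,\dots,h_n$ with disjoint compact supports in $r>0$ and distinct values of $\beta_a=\frac12\int|h_a|^2r^{-2}d^2x$. Alternate short linear evolutions with the projection onto these modes. In each sector $m$, the limit is generated by $\operatorname{diag}(\alpha_a+\beta_am^2)$, where $\alpha_a=\frac12\|h_a'\|^2$. Lemma 2 removes the $\alpha_a$. We thus obtain $\operatorname{diag}(e^{-it\beta_am^2})$, as well as all $m$-independent unitary matrices.

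On the sectors $|m|=k=0,\dots,M$, these operators generate a closed subsemigroup of the compact group $U(n)^{M+1}$, which is therefore a subgroup. For $a\ne b$, with $E_{ab}$ the matrix units, its Lie algebra contains

$$\big(\lambda e^{-it(\beta_a-\beta_b)k^2}E_{ab}-{\rm h.c.}\big)_{k=0}^M,\qquad \lambda\in\mathbb C,\ t\in\mathbb R.$$

The exponentials are linearly independent functions of $t$, so linear combinations isolate each $k$. The subgroup therefore contains $SU(n)^{M+1}$. Every $d\times d$ contraction is a corner of a matrix in $SU(2d+1)$. Together with Lemma 2, this gives arbitrary contractions on any $d$ radial modes for each $|m|\le M$. Letting $d,M\to\infty$ completes the proof. ∎

From now on we write states as finite sums $\sum_je_j(r)A_j(\theta)$, with orthonormal radial modes $e_j$. We call each mode a *register*. Its content $A_j$ is a trigonometric polynomial, with $\|A_j\|^2=\int|A_j|^2d\theta/2\pi$. There are as many empty registers as we need. Let $\Pi_k$ project onto the harmonics $|m|=k$.

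**Lemma 4 (Kerr gates).** *Give some registers distinct integer labels $\nu_j$. Restrict each of these to a finite set of harmonics symmetric under $m\to-m$, with projection $Q_j$. For $t\ge0$, the flow*

$$i\dot A_j=Q_j\sum_{\nu_a-\nu_b+\nu_c=\nu_j}A_a\bar A_bA_c \tag{8}$$

*is realizable, with finitely many other registers left unchanged.*

*Proof.* Let $E$ be the finite-dimensional space of all these amplitudes. Define the isometry $JA=\sum_jh_jA_j$, with orthonormal smooth compactly supported radial functions $h_j$. The maps $J$, $J^*$ and $e^{-i\tau\Delta/2}$ are linear gates. Duhamel's formula, with continuity of the solution in $H^1\subset L^6$, gives

$$J^*e^{-i\tau\Delta/2}\Phi_\tau JA=A-ig\tau J^*(|JA|^2JA)+o(\tau),$$

uniformly on the unit ball of $E$. This step preserves the ball. Iterating it is Euler's method, so the flow of $i\dot A=gJ^*(|JA|^2JA)$ is realizable.

The vector field depends on the $h_j$ only through the integrals $\int\bar h_jh_a\bar h_bh_c\,d^2x$. For labelled registers, let $h_j$ tend in $L^2\cap L^4$ to the orthonormal functions $\pi^{-1/2}e^{2\pi i\nu_jr^2}1_{r<1}$. For the others, take ever wider disjoint annuli, so that $\|h_j\|_{L^4}\to0$. The integrals tend to $1/\pi$ when all four registers are labelled and $\nu_a-\nu_b+\nu_c=\nu_j$, and to zero otherwise. Rescaling time gives (8). ∎

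Next we turn to the disorder. Linear gates treat $m$ and $-m$ alike, so they cannot select a sense of rotation. We obtain it from the sign of $L_{\mathcal A}$. Let $\mathcal P$ project onto finitely many radial modes and the harmonics $|m|\le M$.

**Lemma 5 (seeds).** *For any such $\mathcal P$ and any $\eta\in(0,1)$, a finite sequence of gates produces, for every $\psi\in K$, registers holding $\sqrt{1-\eta}\,\mathcal P\psi$ and two further registers $Z_j,S_j$ for each $j$. Both are nonzero. $Z_j$ lies in $m=0$ and $S_j$ lies in $|m|=|w_j|$. If $w_j\ne0$, at most a fraction $\eta$ of the population of $S_j$ has $m=-w_j$.*

*Proof.* For $k\ge1$, write $(b_+,b_-)_k=b_+e^{ik\theta}+b_-e^{-ik\theta}$. A *block* of $\psi$ is such an expression with $b_\pm=\langle\chi e^{\pm ik\theta},\psi\rangle$ for a normalized radial $\chi$. The number $c$ also counts as a block. One linear gate can output $\sqrt{1-\eta}\,\mathcal P\psi$ together with finitely many copies of blocks, if the copies are scaled by a small enough constant.

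Call a function $F$ on $K$ *computable* if, for each $\delta>0$, gates acting on these copies output $\kappa\tilde F$, with a constant $\kappa>0$ and $\sup_K\|\tilde F-F\|<\delta$. Blocks are computable. Linear combinations are computable, by attenuating the terms to a common $\kappa$ and adding them with a linear gate.

If $F_1,F_2,F_3$ are computable, so is $\Pi_k(F_1\bar F_2F_3)$. Give their registers the labels $1,0,3$, and give an empty register, restricted to $|m|=k$, the label $4$. Among the occupied labels, only $1-0+3$ and $3-0+1$ equal $4$. After time $\tau$, the empty register therefore holds

$$-2i\tau\kappa_1\kappa_2\kappa_3\,\Pi_k(\tilde F_1\overline{\tilde F_2}\tilde F_3)+O(\tau^2).$$

Choose $\tau$ small, multiply by $i$, and discard the three inputs.

For $X=(x_+,x_-)_l$ and $B=(b_+,b_-)_k$, direct multiplication gives

$$Y:=\Pi_{k+l}(X\bar cB)=\bar c\,(x_+b_+,\,x_-b_-)_{k+l}, \tag{9}$$

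$$\Pi_l(Y\bar Bc)=|c|^2\,(x_+|b_+|^2,\,x_-|b_-|^2)_l, \tag{10}$$

$$c\bar Xc=c^2\,(\bar x_-,\bar x_+)_l. \tag{11}$$

Expand $\psi$ in an orthonormal radial basis on $\mathcal A$. Then $L_{\mathcal A}=\sum k(|b_+|^2-|b_-|^2)$, where the sum runs over the resulting blocks. The series $\sum k(|b_+|^2+|b_-|^2)$ is continuous on $H^1$, so it converges uniformly on $K$ by Dini's theorem. By (2) and compactness, some finite truncation $\Lambda_\pm=\sum k|b_\pm|^2$ satisfies $\Lambda_+>0$ and $\Lambda_-/\Lambda_+\le q<1$ throughout $K$.

Summing (10) with weights $k$ shows that $X\mapsto|c|^2(\Lambda_+x_+,\Lambda_-x_-)_l$ preserves computability. Let $w=|w_j|\ge1$, and start from the block $(a_+,a_-)_1$ belonging to $\chi_1$. Applying (9) $w-1$ times with this same block, and then the last map $n$ times, computes

$$F=\bar c^{\,w-1}|c|^{2n}\,\big(a_+^w\Lambda_+^n,\ a_-^w\Lambda_-^n\big)_w. \tag{12}$$

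On $K$, the first component is bounded away from zero, and the ratio of the second to the first is at most $q^n/\min_K|a_+|^w$. Choosing $n$ large and then $\delta$ small gives $S_j$. For $w_j<0$, also apply (11). For $Z_j$, and for $S_j$ when $w_j=0$, use a copy of $c$. ∎

The seeds are amplified by four-wave mixing [26], in which two pump atoms become one signal atom and one idler atom. As in optical amplifiers with incoherent pumps [27], the idler takes up the disorder. We use a fresh idler at every step, which makes the transfer monotone for all initial states at once.

**Lemma 6 (amplifier).** *Let a signal register $S\ne0$ and a pump register $P$ depend continuously on $\psi\in K$. Suppose that either (a) $S$ lies in $m=0$, or (b) $P$ lies in $m=0$ and $S=(s_+,s_-)_k$. For any $\delta>0$, finitely many gates increase $\|S\|^2$ by at least $(\|P\|^2-\delta)/2$. They never decrease $\|S\|$, keep $S$ in its sector, conserve the total population, and leave other occupied registers unchanged. In case (b), $|s_-|^2/\|S\|^2$ changes by less than $\delta$.*

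*Proof.* Give $S$, $P$ and an empty idler $I$ the labels $0,1,2$. Restrict $S$ and $P$ to the harmonics they already occupy, symmetrized in $m$. Let $Q_I$ cover all harmonics of $P^2\bar S$; in case (b) take $Q_I=\Pi_k$. Equation (8) becomes

$$\begin{aligned}
i\dot S&=Q_S\big[(|S|^2+2|P|^2+2|I|^2)S+P^2\bar I\,\big],\\
i\dot P&=Q_P\big[(|P|^2+2|S|^2+2|I|^2)P+2\bar PSI\,\big],\\
i\dot I&=Q_I\big[(|I|^2+2|S|^2+2|P|^2)I+P^2\bar S\,\big].
\end{aligned} \tag{13}$$

These equations conserve $\|S\|^2-\|I\|^2$ and $\|P\|^2+2\|I\|^2$. Run them for a time $\tau$, store the idler, and repeat with an empty one.

In each step $I(\tau)=-i\tau P^2\bar S+O(\tau^2)$. The error constant depends only on the range of harmonics, because all norms are at most 1. Put $n_S=\|S\|^2$ and $n_P=\|P\|^2$. One of $S,P$ is independent of $\theta$, so $\|P^2\bar S\|^2\ge n_P^2n_S$. The values after a step therefore satisfy

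$$n_S'-n_S=\tfrac12(n_P-n_P')=\|I(\tau)\|^2\ge\tau^2n_P^2n_S-C\tau^3. \tag{14}$$

Let $n_0>0$ be the minimum over $K$ of the initial $n_S$. For small $\tau$, every step with $n_P\ge\delta$ adds at least $\tau^2\delta^2n_0/2$ to $n_S$. Since $n_S\le1$ and $n_P$ never increases, we have $n_P<\delta$ throughout $K$ after $\mathcal N=\lceil2/(\tau^2\delta^2n_0)\rceil$ steps. Half of the population lost by the pump has entered $S$.

In case (b), write $I=(i_+,i_-)_k$. Equations (13) also conserve angular momentum, so each of $|s_\pm|^2-|i_\mp|^2$ is conserved. Hence

$$|s_\pm'|^2=(1+\tau^2n_P^2)|s_\pm|^2+O(\tau^3).$$

Let $\sigma$ be the initial value of $|s_-|^2/n_S$, and put $y=|s_-|^2-\sigma n_S$. Then $y$ starts at zero and obeys $y'=(1+\tau^2n_P^2)y+O(\tau^3)$. At the end, $|y|\le C\mathcal N\tau^3e^{\mathcal N\tau^2}=O(\tau)$. Since $n_S\ge n_0$, a small enough $\tau$ gives the last claim. ∎

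*Proof of the theorem.* Choose $\mathcal P$ with $\|\mathcal P\psi\|^2\ge1-\eta$ on $K$, and apply Lemma 5. With a linear gate, divide $\sqrt{1-\eta}\,\mathcal P\psi$ into reservoirs carrying the fractions $p_j$ of its population. We treat each $j$ separately. Let $D$ be the combined population of its reservoir and $Z_j$. One round consists of two operations.

1. Use every reservoir register in turn as a pump for $Z_j$, by Lemma 6(a), with tolerances adding up to $\delta$. Afterwards $\|Z_j\|^2\ge(D-\delta)/2$.
2. Split $Z_j$ into two registers of equal population. Keep one as the new $Z_j$, and use the other as a pump for $S_j$, with tolerance $\delta$. By Lemma 6, $S_j$ gains at least $D/8-\delta$.

All idlers and depleted pumps form the next reservoir, which again has finitely many registers and harmonics. No population is lost and $Z_j$ remains nonzero, so the round can be repeated. It replaces $D$ by at most $7D/8+\delta$. After $n$ rounds,

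$$\|S_j\|^2\ge(1-\eta)^2p_j-(7/8)^n-8\delta, \tag{15}$$

and the fraction of $S_j$ with the wrong sense of rotation is at most $\eta+n\delta$.

A final linear gate moves each $S_j$ into the radial profile $f_j$ and discards everything else. Choose $\eta$ small, then $n$ large, then $\delta$ small. The resulting map $G$ satisfies (3) with $\varepsilon/2$ in place of $\varepsilon$. It is a finite composition of realizable maps, so some quench sequence reproduces the overlaps $\langle f_je^{iw_j\theta},G\psi\rangle$ as accurately as we wish, uniformly on $K$. This proves (3). ∎

We finally consider the persistence and smoothness of the current. Let $\phi=f(r)e^{iw\theta}$ be a normalized bound stationary state of a final ring trap, with chemical potential $\mu$ below the value of that trap at infinity. With this single target, (3) gives $\|\Phi\psi-e^{i\alpha}\phi\|^2\le2\varepsilon$ for some phase $\alpha$. By (5), the state stays within $C(T)\sqrt\varepsilon$ of $e^{i\alpha-i\mu t}\phi$ during any prescribed holding time $T$. Estimate (5) also shows that (3) survives sufficiently small errors in the initial state and in the potentials.

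Closeness in $L^2$ still allows ripples on very short scales. These can be removed with an *aperture* $\psi\mapsto\zeta_R\psi$, where $\zeta_R$ is a smooth radial cutoff between $R$ and $2R$. An aperture represents the removal of outlying atoms, and it is the only additional operation we use.

**Corollary 2.** *With two apertures, which remove an arbitrarily small fraction of the atoms, the final state can be brought arbitrarily close to $\phi$ in $H^2$, up to a phase and uniformly on $K$.*

*Proof.* Put $\Gamma(t)=\mathbf x+it\nabla$ and $\|\psi\|_{(t)}=\sum_{|\gamma|\le2}\|\Gamma(t)^\gamma\psi\|$. The operator $\Gamma$ commutes with the linear equation and acts on $|\psi|^2\psi$ by the Leibniz rule, up to signs. Apply the Strichartz argument of Lemma 1 successively to $\Gamma\psi$ and $\Gamma^2\psi$. It shows that $\Phi_1$ is continuous from $\|\cdot\|_{(0)}$ to $\|\cdot\|_{(1)}$, and likewise backwards in time.

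The bound state decays exponentially, so $\|\phi\|_{(1)}<\infty$. Hence $\phi^-=\Phi_{-1}\phi$ has finite $\|\cdot\|_{(0)}$, and it again has the form $f^-(r)e^{iw\theta}$. Apply the theorem with target $\phi^-$, followed by an aperture. For $R\ge1$,

$$\|\zeta_R\Phi\psi-e^{i\alpha}\phi^-\|_{(0)}\le CR^2\sqrt\varepsilon+\|(1-\zeta_R)\phi^-\|_{(0)}.$$

This is small if we choose $R$ large and then $\varepsilon$ small. After unit time with $V=0$, the state is close to $e^{i\alpha}\phi$ in $\|\cdot\|_{(1)}$, which controls $H^2$ on bounded sets. A second aperture $\zeta_{R'}$ finishes the proof, with $R'$ fixed beforehand so that $\|(1-\zeta_{R'})\phi\|_{H^2}$ is small. ∎

Convergence in $H^2$ implies uniform convergence. On any prescribed compact annulus where $f\ne0$, the prepared state can thus be made free of vortices, with winding number exactly $w$. If $\phi$ is orbitally stable in $H^1$, the state remains close to it for all time. That stability is a property of the chosen final trap, and we have not proved it here.

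In conclusion, within the GP equation the number of seeded vortices does not limit the current that geometric quenches can produce. The single quench of Ref. [12] gives a mean winding number of 16 from 30 vortices. A finite sequence of axisymmetric quenches gives any prescribed winding number from a single random vortex, with population and success probability both arbitrarily close to one. The result establishes what is reachable and leaves the cost open. We have no bounds on the number, depth, radial extent or duration of the quenches, and the intermediate seeds may be too weak for a mean-field description at realistic atom numbers. Finding short sequences that use the same seeding and amplification mechanism is the natural next problem.

---

[1] C. Ryu *et al.*, Phys. Rev. Lett. **99**, 260401 (2007).

[2] S. Eckel *et al.*, Nature **506**, 200 (2014).

[3] J. Polo *et al.*, arXiv:2410.17318.

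[4] K. E. Wilson, E. C. Samson, Z. L. Newman, and B. P. Anderson, arXiv:2109.12945.

[5] S. Simjanovski *et al.*, arXiv:2304.06199.

[6] A. Kumar *et al.*, Phys. Rev. A **97**, 043615 (2018).

[7] G. Del Pace *et al.*, Phys. Rev. X **12**, 041037 (2022).

[8] R. Testa and D. Cassettari, arXiv:2601.21144.

[9] S. Pandey *et al.*, Nature **570**, 205 (2019).

[10] P. Engels *et al.*, Phys. Rev. Lett. **90**, 170405 (2003).

[11] T. W. Neely *et al.*, Phys. Rev. Lett. **111**, 235301 (2013).

[12] X. Chen, T. Yang, W.-L. Yang, and W.-M. Liu, arXiv:2007.02274.

[13] A. Duca and V. Nersesyan, arXiv:2101.12103.

[14] K. Beauchard and E. Pozzoli, arXiv:2410.02383.

[15] K. Beauchard, R. Carles, and E. Pozzoli, arXiv:2510.14461.

[16] V. Nersesyan, arXiv:2611.29569; arXiv:2611.29575.

[17] A. Agrachev and A. Sarychev, arXiv:1907.00905.

[18] N. Shiraishi and R. Takagi, arXiv:2308.12338; T. Shitara, Y. Mitsuhashi, and H. Tajima, arXiv:2312.15758.

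[19] S. Lloyd and S. L. Braunstein, Phys. Rev. Lett. **82**, 1784 (1999).

[20] B. Dodson, Duke Math. J. **165**, 3435 (2016).

[21] T. Tao, M. Visan, and X. Zhang, Commun. Partial Differ. Equ. **32**, 1281 (2007).

[22] R. Killip, M. Visan, and X. Zhang, arXiv:1606.07738.

[23] P. Constantin and J.-C. Saut, J. Am. Math. Soc. **1**, 413 (1988); for the passage to forced equations, M. Christ and A. Kiselev, J. Funct. Anal. **179**, 409 (2001).

[24] P. R. Halmos, *A Hilbert Space Problem Book*, 2nd ed. (Springer, 1982).

[25] P. Facchi and S. Pascazio, J. Phys. A **41**, 493001 (2008).

[26] L. Deng *et al.*, Nature **398**, 218 (1999).

[27] A. Picozzi and M. Haelterman, Phys. Rev. Lett. **86**, 2010 (2001); S. Wabnitz *et al.*, J. Opt. Soc. Am. B **29**, 3128 (2012).
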